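# A one-page proof of uniqueness of equilibria in atomic splittable polymatroid congestion games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harks and Timmermans proved that atomic splittable congestion games on bidirectional flow polymatroids have unique equilibria. Harks recently extended this to all polymatroids, using Greene's multiple exchange theorem for matroids. We give a one-page proof for all polymatroids, directly from the definitions. Given two equilibria, let each player take, on each resource, her load from the equilibrium in which her marginal cost there is lower. Submodularity shows that this hybrid carries at least the total demand. Monotonicity of the marginal costs shows that it carries less, unless the equilibria coincide.

## 1. The theorem and its history

Let $N$ be a finite set of players and $E$ a finite set of resources. For $v\in\mathbb R^E$ and $S\subseteq E$, write $v(S)=\sum_{e\in S}v_e$. Player $i$ has a polymatroid rank function $\rho_i:2^E\to\mathbb R$. This means that $\rho_i$ is monotone, $\rho_i(\emptyset)=0$, and
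$$\rho_i(S\cup T)+\rho_i(S\cap T)\le\rho_i(S)+\rho_i(T)\qquad(S,T\subseteq E).$$
She chooses a vector $x_i$ in the base polytope
$$B(\rho_i)=\{v\in\mathbb R^E:\ v(S)\le\rho_i(S)\text{ for all }S\subseteq E,\quad v(E)=\rho_i(E)\}.$$
These constraints already imply nonnegativity, since $v_e\ge\rho_i(E)-\rho_i(E\setminus\{e\})\ge0$.

For a profile $x=(x_i)_{i\in N}$, let $X_e=\sum_i x_{i,e}$ be the total load on $e$. Define $Y_e$ likewise for a profile $y$. Player $i$ pays
$$\pi_i(x)=\sum_{e\in E}x_{i,e}\,c_{i,e}(X_e),$$
where each $c_{i,e}:[0,\infty)\to\mathbb R$ is strictly increasing, convex and differentiable. A profile is a *Nash equilibrium* if no player can lower her cost by changing only her own vector.

**Theorem 1.** *If $x$ and $y$ are Nash equilibria, then $x_{i,e}=y_{i,e}$ for all $i\in N$ and $e\in E$.*

Existence of an equilibrium is classical [11] and is not used below.

### Previous results

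Orda, Rom and Shimkin [10] proved uniqueness for parallel links.

The main theorem of Harks and Timmermans [8, Theorem 4.2] is Theorem 1 under the extra hypothesis that every $\rho_i$ defines a *bidirectional flow polymatroid*. (Their "increasing" costs are strictly increasing, as their proof makes explicit.) The hypothesis holds for base orderable matroids but fails for the graphic matroid of $K_4$. Their proof selects a suitable player, extends the assumed flow to an auxiliary network, and decomposes it into paths. It then finds a path crossing a certain cut and chains marginal cost inequalities along that path.

Harks [7] removed the hypothesis in November 2026, so Theorem 1 as stated is due to him. His proof constructs a direction with prescribed signs that is feasible at $x_i$ and whose negative is feasible at $y_i$. It lifts an integral polymatroid to its natural matroid, passes to a minor, and applies a multiple exchange theorem, for which Greene's [6] suffices. The conclusion is then extended from integral to rational and real data.

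### What is new

The contribution is the proof in Section 2. It covers all real polymatroids at once and invokes no result about matroids, polymatroids or flows. Both earlier proofs rest on exchanges that are feasible in the two equilibria simultaneously. Such exchanges are assumed in [8] and take most of the work in [7]. We do not need them. We instead count the mass of one explicit vector, which need not be feasible.

Section 3 shortens the proof further under the hypothesis of [8]. Section 4 shows that the same argument sharpens the sensitivity bounds of [7]. Neither section is needed for Theorem 1.

## 2. Proof of Theorem 1

Let $x$ and $y$ be equilibria. The marginal costs of player $i$ on resource $e$, that is, the partial derivatives of $\pi_i$ with respect to her load on $e$, are
$$a_{i,e}=c_{i,e}(X_e)+x_{i,e}\,c'_{i,e}(X_e),\qquad b_{i,e}=c_{i,e}(Y_e)+y_{i,e}\,c'_{i,e}(Y_e).$$
Define the *hybrid*
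$$w_{i,e}=\begin{cases}x_{i,e}&\text{if }a_{i,e}\le b_{i,e},\\ y_{i,e}&\text{if }a_{i,e}>b_{i,e}.\end{cases}$$
In Steps 1–3 we fix a player and drop the index $i$. Thus $x_e,y_e$ are her own loads, and $X_e,Y_e$ are the total loads.

Call a set $S$ *tight* for $v$ if $v(S)=\rho(S)$. Step 1 is Edmonds' greedy optimality condition [2, 4], and we include its standard proof.

**Step 1.** *For every real $t$, the set $\{e:a_e\le t\}$ is tight for $x$, and the set $\{e:b_e\le t\}$ is tight for $y$.*

By symmetry it suffices to treat $x$. The sets $\emptyset$ and $E$ are tight. If $S$ and $T$ are tight, then so are $S\cup T$ and $S\cap T$, because
$$x(S\cup T)+x(S\cap T)=\rho(S)+\rho(T)\ge\rho(S\cup T)+\rho(S\cap T).$$
If $a_e<a_f$, then some tight set $T_{ef}$ contains $e$ but not $f$. Otherwise the player could move a little load from $f$ to $e$ and lower her cost. Hence $L=\{e:a_e\le t\}$, which equals $\bigcup_{e\in L}\bigcap_{f\notin L}T_{ef}$, is tight.

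**Step 2.** $w(E)\ge\rho(E)$.

Let $S$ be a maximal set with $\rho(S)\le w(S)$; one exists because $\emptyset$ satisfies the inequality. Suppose $S\ne E$, and put $\alpha=\min_{e\notin S}a_e$ and $\beta=\min_{e\notin S}b_e$.

- If $\alpha\le\beta$, let $v=x$ and $T=\{e:a_e\le\alpha\}$. Then $a_e\le b_e$ on $T\setminus S$.
- If $\alpha>\beta$, let $v=y$ and $T=\{e:b_e\le\beta\}$. Then $a_e>b_e$ on $T\setminus S$.

In both cases $T$ is tight for $v$, the set $T\setminus S$ is nonempty, and $w=v$ on $T\setminus S$. Therefore
$$\rho(S\cup T)\le\rho(S)+\rho(T)-\rho(S\cap T)\le w(S)+v(T)-v(S\cap T)=w(S\cup T),$$
which contradicts the maximality of $S$.

**Step 3.** *If $X_e\le Y_e$, then $w_e\le x_e$. If $Y_e\le X_e$, then $w_e\le y_e$.*

Let $X_e\le Y_e$. If $y_e\le x_e$, there is nothing to prove. If $y_e>x_e$, then $Y_e>0$, so convexity gives $c_e'(Y_e)\ge(c_e(Y_e)-c_e(0))/Y_e>0$. Since $c_e$ and $c_e'$ are nondecreasing,
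$$a_e\le c_e(Y_e)+x_e\,c'_e(Y_e)<b_e,$$
and so $w_e=x_e$. The inequality is strict, so the rule for ties in the definition of $w$ plays no role. The second assertion therefore follows by symmetry.

**Conclusion.** Let $D=\sum_i\rho_i(E)$ be the total demand. Steps 2 and 3 give
$$D\le\sum_{i,e}w_{i,e}\le\sum_e\min(X_e,Y_e).$$
Since $X$ and $Y$ both sum to $D$, this forces $X=Y$. Now both halves of Step 3 apply to every resource, so
$$D\le\sum_{i,e}w_{i,e}\le\sum_{i,e}\min(x_{i,e},y_{i,e}).$$
Since $x$ and $y$ both sum to $D$, this forces $x=y$. $\qquad\blacksquare$

## 3. Remarks

**The original theorem.** Theorem 1 contains the theorem of [8]. A reader who wants only that theorem can replace Steps 1 and 2 by the short argument below.

Fix a player and drop her index. Draw an arc $(e,f)$ if a little load can be moved from $e$ to $f$ in $x$, and from $f$ to $e$ in $y$. By the definition of a bidirectional flow polymatroid, this digraph carries a nonnegative flow with net outflow $x_e-y_e$ at every $e$.

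Since $x$ and $y$ are equilibria, every arc satisfies $a_e\le a_f$ and $b_f\le b_e$. So no arc leaves $U=\{e:a_e>b_e\}$, and the net outflow $x(U)-y(U)$ is at most $0$. Hence $w(E)=x(E)-x(U)+y(U)\ge\rho(E)$, which is Step 2.

**Related ideas.** As the last identity shows, Step 2 says that $x(U)\le y(U)$: a player does not increase her total use of the resources whose marginal cost has risen. This is a substitutes property in the tradition of Kelso and Crawford [9]. See [5, 12] for related comparative statics, and [1] for a related exchange theorem for ordered matroids. We claim no novelty for this principle, only for the direct route through it to Theorem 1. The comparison of marginal costs in Step 3 goes back to [10] and is also used in [8]. Mixing two solutions coordinatewise and then counting is reminiscent of the lattice arguments for stable matchings; see [3].

## 4. A by-product: sensitivity to the ranks

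Let $n=|N|$ and $m=|E|$, and suppose that every rank value is perturbed by at most $\Delta$. For affine costs, Harks [7] shows that each total equilibrium load changes by $O(nm^2\Delta)$ and each individual load by $O(nm^4\Delta)$. The hybrid gives $O(nm\Delta)$ for both, even after summing over the resources. The bound on total loads does not require affine costs.

**Proposition 2.** *Consider two games as in Section 1 with the same costs and with rank functions $\rho_i$ and $\rho_i'$, where $|\rho_i(S)-\rho_i'(S)|\le\Delta$ for all $i$ and $S$. Let $x$ and $y$ be their respective equilibria. Then*
$$\sum_e|X_e-Y_e|\le2nm\Delta .$$
*If the cost functions of player $i$ are affine, then also*
$$\sum_e|x_{i,e}-y_{i,e}|\le(4n+2)m\Delta .$$

*Proof.* Define $w$ as before. Steps 1 and 3 are unchanged, except that tightness for $y_i$ now refers to $\rho_i'$.

Fix a player and drop her index. The function $\sigma=(\rho+\rho')/2$ is submodular and lies within $\Delta/2$ of both $\rho$ and $\rho'$. Let $S$ be a maximal set with $\sigma(S)\le w(S)+\Delta|S|$. If $S\ne E$, choose $T$ and $v$ as in Step 2. Then $\sigma(T)\le v(T)+\Delta/2$ and $\sigma(S\cap T)\ge v(S\cap T)-\Delta/2$, so
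$$\sigma(S\cup T)\le w(S\cup T)+\Delta(|S|+1)\le w(S\cup T)+\Delta|S\cup T|.$$
This contradicts maximality, so $S=E$. Since $2\sigma(E)=x(E)+y(E)$, we obtain for every player $i$
$$\sum_e\,(x_{i,e}+y_{i,e}-2w_{i,e})\le2m\Delta.\tag{1}$$
By Step 3,
$$|X_e-Y_e|=X_e+Y_e-2\min(X_e,Y_e)\le\sum_i(x_{i,e}+y_{i,e}-2w_{i,e}).$$
Summing over $e$ and using (1) gives the first bound.

If $c_{i,e}$ is affine with slope $\gamma>0$, then
$$a_{i,e}-b_{i,e}=\gamma\big((X_e-Y_e)+(x_{i,e}-y_{i,e})\big).$$
So $w_{i,e}=\min(x_{i,e},y_{i,e})$ whenever $|x_{i,e}-y_{i,e}|>|X_e-Y_e|$. In every case, therefore, $w_{i,e}\le\min(x_{i,e},y_{i,e})+|X_e-Y_e|$. Equivalently,
$$|x_{i,e}-y_{i,e}|\le(x_{i,e}+y_{i,e}-2w_{i,e})+2|X_e-Y_e|.$$
Summing over $e$, and using (1) and the first bound, gives the second bound. $\qquad\blacksquare$
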